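\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Iterated Point-Line Configurations Contain Doubly-Exponential Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Take four points in general position in the real plane, draw the lines they span, mark the crossings, and repeat. Cooper and Walters (2010) showed that the number of points grows doubly exponentially. We give a short, self-contained proof with a stronger lower bound. It consists of refining a square grid by drawing one diagonal in each strip. As a supplement, we combine the result with Beck's Theorem to determine the order of growth.
\end{abstract}

Let $P_1$ be a set of four points in the real plane, no three of them collinear. For $k \ge 1$, let $L_k$ be the set of lines containing at least two points of $P_k$, and let $P_{k+1}$ be the set of points lying on at least two lines of $L_k$. Since $P_1 \subseteq P_2$ and both operations respect inclusion, we have $P_k \subseteq P_{k+1}$ and $L_k \subseteq L_{k+1}$ for all $k$. Cooper and Walters \cite{CW10} assume that the process never produces two parallel lines. Under that assumption it makes no difference whether intersections are taken in the affine or the projective plane, so we work in the real projective plane throughout.

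Write $n_k = |P_k|$ and $m_k = |L_k|$, and call the passage from $P_k$ to $P_{k+1}$ a \textit{stage}. As in \cite{CW10}, an upper bound comes from counting pairs. We have $m_k \le n_k^2$ and $n_{k+1} \le m_k^2$, so $n_1 = 4$ gives
\begin{equation}
n_k \le 4^{4^{k-1}}. \label{upper}
\end{equation}

For the lower bound we choose coordinates. Any four points with no three collinear can be sent to any other such four by a projective transformation, and such a map preserves joins and intersections. We may therefore take
$$P_1 = \{(0,0),\ (1,0),\ (0,1),\ (1,1)\}.$$
Lines that are parallel in the new coordinates meet at infinity, and these intersections count like any others. For a positive integer $N$, define the \textit{grid} $G(N)$ to be the set of lines
$$x = \frac{i}{N} \qquad \hbox{and} \qquad y = \frac{i}{N}, \qquad i = 0,1,\dots,N.$$
The first two grids appear at once:

\begin{prop}\label{start}
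For $k \ge 2$, the horizontal and vertical lines through any point $(x,y) \in P_k$ belong to $L_k$. Moreover, $G(1) \subseteq L_1$ and $G(2) \subseteq L_2$.
\end{prop}

\begin{proof}
The set $L_1$ consists of the four sides of the unit square, which form $G(1)$, and its two diagonals. Opposite sides meet at the horizontal and vertical points at infinity. These two points thus lie in $P_k$ for all $k \ge 2$, and joining them to $(x,y)$ proves the first claim. The diagonals meet at $(\frac12,\frac12) \in P_2$, so $G(2) \subseteq L_2$.
\end{proof}

Next we refine the grid. The device is the \textit{diagonal scale} of instrument makers, described by Levi ben Gerson and later used by Tycho Brahe: a slanted line crossing equally spaced parallels divides one step of a scale into equal parts. The idea of doing arithmetic with joins and intersections goes back to M\"obius and von Staudt. For the present process, Hillar and Rhea \cite{HR06} used a change of coordinates and repeated bisection to construct rational points. Bisection doubles the number of divisions, whereas the diagonal scale multiplies two such numbers together:

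\begin{lemma}\label{product}
If $G(M) \subseteq L_k$ and $G(N) \subseteq L_{k+1}$, then $G(MN) \subseteq L_{k+2}$.
\end{lemma}

\begin{proof}
Take integers $0 \le i < M$ and $0 \le j \le N$. The points $(0,\frac{i}{M})$ and $(1,\frac{i+1}{M})$ are crossings of $G(M)$, so they lie in $P_{k+1}$. The line $y = (i+x)/M$ joining them therefore belongs to $L_{k+1}$. So does the line $x = j/N$, and the two meet at
$$\left(\frac{j}{N},\ \frac{iN+j}{MN}\right) \in P_{k+2}.$$
By Proposition \ref{start}, the horizontal line through this point is in $L_{k+2}$. Since $iN+j$ takes every value $0,1,\dots,MN$, we obtain all horizontal lines of $G(MN)$. Exchanging $x$ and $y$ gives the vertical ones.
\end{proof}

This is all that is needed for the main theorem. Its second assertion is Theorem 9 of \cite{CW10}, with explicit constants.

\begin{theorem}\label{main}
Let $\varphi = (1+\sqrt5)/2 = 1.618\ldots$. For every $k \ge 1$,
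$$4^{\varphi^{k-4}} \le n_k \le 4^{4^{k-1}}.$$
In particular, $\frac12 \cdot 4^{1.0488^k} \le n_k \le 4^{4^k}$.
\end{theorem}

\begin{proof}
The upper bounds follow from (\ref{upper}). For $k \le 4$, both lower bounds follow from $n_k \ge 4$, since $1.0488^4 < 3/2$.

Let $F_0 = 0$, $F_1 = 1$, $F_2 = 1,\dots$ be the Fibonacci numbers. By Proposition \ref{start}, Lemma \ref{product} and induction,
$$G(2^{F_{k-1}}) \subseteq L_k \qquad \hbox{for all } k \ge 1.$$
The grid $G(N)$ has more than $N^2$ crossings, so $n_k > 4^{F_{k-2}}$ for $k \ge 2$. Finally, for $k \ge 5$, the usual estimate $F_r \ge \varphi^{r-2}$ $(r \ge 1)$ and the inequality $\varphi > 1.1^5$ give $F_{k-2} \ge \varphi^{k-4} > 1.1^k$.
\end{proof}

Two earlier arguments give doubly exponential growth. That of \cite{CW10} uses the crossing number inequality, a variant of the Szemer\'edi-Trotter Theorem, and an iterated estimate on the minimum degree. A more elementary one is implicit in the work of Gill, Helfgott and Rudnev on abstract projective planes. Their result \cite[Theorem 1.1]{GHR15} yields $n_{k+3} \ge n_k^2/4$, and hence a lower bound with base $2^{1/3} = 1.259\ldots$ in place of $\varphi$. They intersect two large pencils of lines, with separate cases according to whether half of the points are collinear. That route must also show that the process does not stall, which takes Fisher's inequality, its case of equality, and the absence of finite subplanes in the real projective plane. The proof above needs none of these steps, because it names the points it counts.

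Cooper and Walters expected the true growth to be nearer their upper bound. We close with a supplement confirming this, which plays no part in the proof of Theorem \ref{main}. It uses Beck's Theorem \cite{B83}: \textit{there is a constant $0 < c < 1$ such that any $n$ points in the real plane, at most $cn$ of which are collinear, span at least $cn^2$ lines.} The same statement holds in the projective plane, since the line at infinity can be chosen to miss the points. Hence so does its dual.

\begin{theorem}\label{sharp}
There is a constant $\gamma > 1$ such that $n_k = \Theta\big(\gamma^{4^k}\big)$.
\end{theorem}

\begin{proof}
Let $a_1,a_2,a_3,a_4,\dots$ denote the sequence $n_1,m_1,n_2,m_2,\dots$. Any point $q$ lies on at most $n_k$ lines of $L_k$, because each such line joins $q$ to a point of $P_k \setminus \{q\}$. Dually, any line contains at most $m_k$ points of $P_{k+1}$. Beck's Theorem and its dual therefore show that, for $j \ge 2$,
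\begin{equation}
a_{j-1} \le c\,a_j \quad \Longrightarrow \quad a_{j+1} \ge c\,a_j^2. \label{beck}
\end{equation}
By Theorem \ref{main}, the ratios $a_j/a_{j-1}$ are unbounded, so we can fix $J \ge 2$ with $a_J \ge c^{-2}a_{J-1}$. The conditions $a_{j-1} \le c\,a_j$ and $a_j \ge c^{-2}$ then hold at $j = J$. Whenever they hold at $j$, (\ref{beck}) gives $a_{j+1} \ge c\,a_j^2 \ge a_j/c$, so they hold at $j+1$. Consequently
$$c\,a_j^2 \le a_{j+1} \le a_j^2 \qquad \hbox{for all } j \ge J.$$

We finish with a standard argument for quadratic recurrences (compare \cite{AS73}). For $j \ge J$, the sequence $2^{-j}\log(c\,a_j)$ is positive and nondecreasing, while $2^{-j}\log a_j$ is nonincreasing. Their difference tends to zero, so they have a common limit $\lambda > 0$, and
$$e^{\lambda 2^j} \le a_j \le c^{-1}e^{\lambda 2^j} \qquad \hbox{for all } j \ge J.$$
Now put $j = 2k-1$ and $\gamma = e^{\lambda/2}$.
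\end{proof}

Thus the exponent $4^k$ obtained by counting pairs has the right order. The constant $\gamma$ does not depend on the four starting points, but the argument does not identify its value.

\end{document}
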